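# Canonical Bases for the QED Ladder and Other Feynman Integral Families at Any Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ladder family of the QED electron self-energy has a canonical basis at every loop order. The proof uses only the parametric representation, so it applies to every dimensionally regulated family, with any number of scales and all subsectors included. At any chosen point, of maximal unipotent monodromy or not, the periods and auxiliary functions can be fixed such that the $\epsilon$-factorized equation has only simple poles and no logarithms. With this choice the Griffiths relations hold and the integration kernels are independent modulo total derivatives. For a given pre-canonical basis, we derive a necessary and sufficient condition for the logarithms to be removable. We also prove that the large-momentum boundary constants of the four-loop ladder are alternating multiple zeta values at every weight.

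## 1 Introduction

The electron self-energy has long been a test case for multi-loop methods. It is elliptic at two and three loops [2], and a Calabi-Yau threefold enters at four. Forner, von Manteuffel, Nega and Tancredi recently computed the four-loop ladder family [1]. They found a canonical basis [3] for its 160 master integrals, using periods and 27 further transcendental functions, called $G$-functions.

The structure of that result was established by explicit computation. The differential equation is $\epsilon$-factorized, its local expansions have simple poles and no logarithms, and its kernels are independent. Ref. [1] leaves open when such expansions exist away from points of maximal unipotent monodromy (MUM). It also conjectures the form of the large-momentum boundary constants, which it matches numerically through weight seven.

General methods for canonical bases are available, but to our knowledge none has been proved to succeed. The approach of [4] requires a suitable starting basis. The $\varepsilon$-collaboration proved that any filtration-compatible system can be $\epsilon$-factorized [5]. They observe such systems on maximal cuts and state that they have no proof of their existence. Constant intersection matrices constrain the auxiliary functions [6], while simple poles can in general be demanded only locally [7].

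Here we show that the structure found in [1] is present in every integral family. The main idea is to treat the $\epsilon$-expansion, truncated at a finite order, as one variation of mixed Hodge structure. Its Hodge filtration yields the pre-canonical basis. Its limit at a singular point fixes all periods and $G$-functions at once.

The tools have a history. The truncated twist is the logarithm sheaf [8], whose cohomology has been used for Alexander modules [9] and for motivic coactions in dimensional regularization [10]. Obtaining normal forms of connections from a splitting of the Hodge filtration goes back to Saito and Deligne [11], see also [12]. Saito's theory has been applied to Feynman integrals at large $\epsilon$ in [13]. What is new here is the existence theorem for Feynman integrals and its consequences.

Section 2 defines the families and the geometry of their $\epsilon$-expansion. Section 3 constructs the canonical basis and treats the four-loop banana at $p^2=0$ as an example. Section 4 collects the results and discusses the kernels and boundary constants. We conclude in section 5.

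## 2 The integral families and their geometries

### 2.1 Master integrals

Consider a graph with $\ell$ loops and $n$ propagators. We write $z$ for its dimensionless kinematic variables and set $K=\mathbb Q(z)$. For the $\ell$-loop ladder, $n=3\ell-1$ and $z=m^2/p^2$.

Let $\mathcal G=\mathcal U+\mathcal F$ be the sum of the Symanzik polynomials. For a sector $\sigma\subset\{1,\dots,n\}$, let $\mathcal G_\sigma$ be its restriction to $x_j=0$ for $j\notin\sigma$. The integrals of this sector are [14]

$$
I_\nu=\frac{e^{\ell\gamma\epsilon}\,\Gamma(D/2)}{\Gamma\big((\ell+1)D/2-|\nu|\big)}\int_{\mathbb R_+^\sigma}\prod_{j\in\sigma}\frac{x_j^{\nu_j-1}\,dx_j}{\Gamma(\nu_j)}\;\mathcal G_\sigma^{-D/2},\qquad D=4-2\epsilon. \tag{2.1}
$$

As usual, we consider families whose divergences are all regulated by $\epsilon$. Numerators can be traded for even shifts of $D$, and these shifts reduce back to the family [15]. Up to a common factor, the family is therefore spanned over $K(\epsilon)$ by integrals $\int\mathcal G^\epsilon\omega$. Here $\omega$ is a regular form of top degree on one of the affine varieties $X_\sigma=\{\mathcal G_\sigma\neq0\}$.

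These forms make up the top degree of the relative twisted de Rham complex

$$
C^k=\bigoplus_\sigma\Omega^{k-n+|\sigma|}(X_\sigma),\qquad \delta=d_x+\epsilon\,d_x\log\mathcal G\wedge\;+\;(\text{restrictions to }x_j=0), \tag{2.2}
$$

with the usual signs. The exact elements of $C^n$ are the parametric integration-by-parts identities, boundary terms included (see [16]).

Let $\mathcal M$ be the quotient of $H^n(C\otimes K(\epsilon))$ by the sector symmetries, that is, by the relabelings of parameters that identify two polynomials $\mathcal G_\sigma$. By master integrals we mean a basis of $\mathcal M$. Their differential equation is given by $\nabla=d_z+\epsilon\,d_z\log\mathcal G$. Should the integrals obey additional linear relations, our bases remain spanning sets with the same differential equations.

### 2.2 Input from Hodge theory

A *variation* will mean an admissible, graded-polarizable variation of mixed Hodge structure on a Zariski-open subset of kinematic space. A *chart* is a polydisc with coordinates $t_a$, centered at any point of a normal-crossing compactification of that subset. We take roots of the coordinates so that the local monodromies are unipotent. In one variable, $t=(z-z_0)^{1/e}$ or $t=z^{-1/e}$ for some integer $e$. We use four standard facts [17–20].

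**(H1)** The relative cohomology of an algebraic family of pairs is a variation. Its connection is regular singular, has quasi-unipotent local monodromy, and maps $F^p$ to $F^{p-1}$. If the pair is resolved by a diagram of smooth varieties, $F^p$ is the image of the cohomology of the subcomplex of logarithmic forms of degree at least $p$. Variations form an abelian tensor category, on which taking $F^p$ is exact.

**(H2)** On a chart, a variation has a canonical extension, whose connection has logarithmic poles and nilpotent residues. The $F^p$ extend to subbundles. The fiber at $t=0$ carries a limit mixed Hodge structure, compatible with exact sequences and tensor operations. The residues are morphisms of type $(-1,-1)$.

**(H3)** Every mixed Hodge structure has a grading by the spaces $I^p=\bigoplus_qI^{p,q}$ of Deligne, with $F^p=\bigoplus_{p'\ge p}I^{p'}$. This grading is compatible with morphisms and tensor operations.

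**(H4)** The global flat sections of a variation span a constant subvariation. For the variations in (H1) and their subquotients, the identity component of the Zariski closure of the monodromy group has no non-trivial characters.

### 2.3 The geometry of the $\epsilon$-expansion

Let $\mathcal O\subset K(\epsilon)$ be the ring of functions without a pole at $\epsilon=0$, and put $\Lambda'=H^n(C\otimes\mathcal O)$. Since $n$ is the top degree,

$$
\Lambda'/\epsilon^N\Lambda'=H^n\big(C\otimes K[\epsilon]/\epsilon^N\big). \tag{2.3}
$$

Choose smooth compactifications $\bar X_\sigma$ with normal-crossing boundaries, such that the inclusions between sectors and the maps $\mathcal G:X_\sigma\to\mathbb P^1$ extend. Let $C_{\log}$ be the analogue of (2.2) built from their sheaves of logarithmic forms.

The residues of the twist are of the form $k\epsilon$, and $j+k\epsilon$ is invertible in $\mathcal O$ for every integer $j\ne0$. Higher poles along the boundary can therefore be reduced [19], which gives $\Lambda'=\mathbb H^n(C_{\log}\otimes\mathcal O)$. In particular, $\Lambda'$ is finitely generated over $\mathcal O$.

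We now realize (2.3) as ordinary cohomology. On each $X=X_\sigma$, consider $X\times\mathbb G_m$ relative to the two sections $y=1$ and $y=\mathcal G$. Take the fiber product of $r=N-1$ copies over $X$, relative also to the coordinate hyperplanes. Replacing $\mathbb G_m$ by $\mathbb G_m\times\mathbb A^1$ and the sections by $(1,0)$ and $(\mathcal G,1)$ makes them disjoint. We thus have a family of pairs, and (H1) applies.

To compute its cohomology, compactify each $\mathbb G_m$ to $\mathbb P^1$. The logarithmic cohomology of this factor is spanned by $1$ and $dy/y$. Integrating it out leaves four generators over the logarithmic forms of $\bar X$: the function $1$, the form $a=dy/y$, and one generator for each section. The first cancels against the sum of the last two. What remains, as a filtered complex, has two odd generators $a$ and $b$, of Hodge degrees one and zero, with

$$
\delta a=d\log\mathcal G\cdot b,\qquad \delta b=0 .
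$$

In the $r$-fold product, keep the part that is antisymmetric under permutations of the factors. Because $a$ and $b$ are odd, it has the basis $a^{r-k}b^k/(r-k)!$, $0\le k\le r$, written with commuting symbols. Call this element $\epsilon^k$. Then $\delta\epsilon^k=d\log\mathcal G\,\epsilon^{k+1}$ with $\epsilon^N=0$. Up to a shift of degree, this is $C_{\log}[\epsilon]/\epsilon^N$. The same calculation with the forms $dz$ included identifies the Gauss-Manin connection with $\nabla$.

Hence (2.3) is a variation. After a Tate twist by $r$, its Hodge filtration comes from the subcomplexes

$$
F^pC_{\log}=\operatorname{span}_K\{\epsilon^k\,\Omega^q(\log)\;:\;k\ge0,\ q-k\ge p\}. \tag{2.4}
$$

Multiplication by $b$ and the derivative $\partial/\partial a$ come from the long exact sequence of the pair. They show that multiplication by $\epsilon$ is a morphism of type $(-1,-1)$, and that lowering $N$ is a morphism.

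The key observation is that $q\le n$ forces $k\le n-p$ in (2.4). This subcomplex is therefore unaffected by the truncation once $N>n-p$. Its cohomology defines a subspace $F^p\Lambda'\subset\Lambda'$ that does not depend on $N$. The image of this subspace is the Hodge filtration of (2.3) for all large $N$, and by exactness for all $N$. This is why our bases will be rational in $\epsilon$, rather than formal series.

Finally, we divide by the symmetries and then by torsion.

* The construction is functorial, so the symmetry relations are images of morphisms of variations.
* If $\epsilon^c$ annihilates the torsion, then the torsion at level $N$ is the image of the kernel of $\epsilon^c$ at level $N+c$. It is thus a subvariation too.

We obtain a free $\mathcal O$-module $\Lambda$ that spans $\mathcal M$. All $V_N=\Lambda/\epsilon^N\Lambda$ are variations, and their Hodge filtrations are the images of fixed subspaces $F^p\Lambda$.

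## 3 Constructing a Canonical Basis

We proceed in three steps. We choose a basis adapted to $F$, make its residues homogeneous in $\epsilon$, and remove the remaining terms by a linear system.

### 3.1 The pre-canonical basis

Choose a basis of $V_1$ adapted to $F$, with Hodge degrees $0\le p_i\le n$, and lift it to elements $P_i\in F^{p_i}\Lambda$. By Nakayama's lemma, the $P_i$ form a basis of $\Lambda$. They are combinations of Feynman integrals with coefficients in $K(\epsilon)$.

For $k<N$, multiplication by $\epsilon^k$ is a bijective morphism of type $(-k,-k)$ from $V_1$ to $\epsilon^kV_N/\epsilon^{k+1}V_N$. Exactness gives $\dim F^pV_N=\sum_{k<N}\dim F^{p+k}V_1$. This equals the number of independent elements on the right-hand side of

$$
F^pV_N=\operatorname{span}_K\{\epsilon^kP_j\;:\;0\le k<N,\ p_j-k\ge p\}. \tag{3.1}
$$

They all lie in $F^pV_N$, so (3.1) holds. Since $N$ is arbitrary, the same description holds for $F^p\Lambda$.

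Write $dP=AP$, where the entries of $A$ are a priori rational in $\epsilon$. For every $N$ we have $\nabla P_i\in F^{p_i-1}V_N$. Therefore

$$
A_{ij}\ \text{ is a polynomial in }\epsilon\text{ of degree at most }1+p_j-p_i, \tag{3.2}
$$

where a negative bound means that the entry vanishes. This is the filtration-compatible form of [5], now obtained for the uncut system.

The basis can also respect the sectors. Order them by their number of propagators. The sectors up to a given one form a subcomplex, so dividing $\Lambda$ by their span and by torsion gives a module $\Lambda''$ with the same properties. Choose the basis of $V_1$ adapted both to $F$ and to the resulting chain of kernels.

Suppose that $P_i$ vanishes in $\Lambda''$ modulo $\epsilon$. By (3.1) for $\Lambda''$, its image lies in $\epsilon F^{p_i+1}\Lambda''$. Subtracting an element of $\epsilon F^{p_i+1}\Lambda$ puts $P_i$ in the kernel, so $A$ becomes block triangular.

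We introduce some terminology. Let $E=\operatorname{diag}(\epsilon^{p_i})$. A matrix $X$, polynomial in $\epsilon$, is *filtered of degree $d$* if $\deg X_{ij}\le d+p_j-p_i$. Equivalently, $\epsilon^{-d}EXE^{-1}$ is polynomial in $1/\epsilon$. When no degree is mentioned, we mean $d=0$.

We write $X^{\rm top}$ for the terms that saturate the bound, and call $X$ *homogeneous* if $X=X^{\rm top}$. Under multiplication, degrees add and top parts multiply. The determinant of a filtered matrix is polynomial in both $\epsilon$ and $1/\epsilon$, hence independent of $\epsilon$. If it is non-zero, the inverse is filtered as well.

### 3.2 Homogeneous residues

Fix $N=n+2$ and a chart. The limit fiber of $V_N$ is a free module over $\mathbb C[\epsilon]/\epsilon^N$. By (H2) and (H3), it has a grading in which both $\epsilon$ and the residues have degree $-1$. Choose homogeneous generators $v_i$. Their degrees are the $p_i$, because the ranks of the $F^p$ do not change in the limit.

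Extend each $v_i$ to a holomorphic section $Q_i$ of $F^{p_i}$. By (3.1) and regularity, $Q=MP$ modulo $\epsilon^N$, where $M$ is filtered, invertible and meromorphic in $t$. We take $Q=MP$ as an exact definition.

The connection matrix of $Q$ is filtered of degree one. Its entries have degree at most $n+1<N$, so they can be read off from $V_N$. There, the $\epsilon^kQ_i$ are a frame of the canonical extension. It follows that

$$
dQ=\sum_a\tilde A_a(t,\epsilon)\frac{dt_a}{t_a}\,Q, \tag{3.3}
$$

with $\tilde A_a$ holomorphic at $t=0$. The residue $R_a=\tilde A_a(0,\epsilon)$ maps $v_i$ to an element of degree exactly $p_i-1$. It is therefore homogeneous:

$$
ER_aE^{-1}=\epsilon\,\rho_a,\qquad \rho_a\ \text{constant}. \tag{3.4}
$$

### 3.3 The rotation to the canonical basis

From here, we need only (3.3), (3.4) and the degree bounds. The $R_a$ commute and are nilpotent modulo every power of $\epsilon$, so there are no resonances. The Frobenius method [19] gives a fundamental solution

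$$
Y(t,\epsilon)\,t^R,\qquad t^R=\prod_at_a^{R_a},\qquad Y(0,\epsilon)=1 .
$$

Here $Y$ is a power series in $\epsilon$ whose coefficients are holomorphic in $t$.

We look for a filtered matrix $S(t,\epsilon)$ such that

$$
(SY)_{ij}=\delta_{ij}+O\big(\epsilon^{\,p_j-p_i+1}\big)\qquad\text{whenever }p_j\ge p_i. \tag{3.5}
$$

This is a finite linear system, with one equation for each unknown coefficient of $S$. At $t=0$ its matrix is the identity. It therefore has a unique solution, which is holomorphic near $t=0$ and satisfies $S(0,\epsilon)=1$.

Eq. (3.5) says that $U=ESYE^{-1}=1+\epsilon U_1(t)+O(\epsilon^2)$. The entries with $p_j<p_i$ obey this automatically. We define

$$
J=EWP,\qquad W=SM. \tag{3.6}
$$

By (3.4), the system for $J$ has the fundamental solution $U\,t^{\epsilon\rho}$. Its connection matrix is

$$
dU\,U^{-1}+\epsilon\sum_aU\rho_aU^{-1}\frac{dt_a}{t_a}=O(\epsilon).
$$

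On the other hand, the connection matrix of $WP$ is filtered of degree one. That of $J$ is therefore $\epsilon$ times a polynomial in $1/\epsilon$. Both statements can hold only if it is exactly linear in $\epsilon$:

$$
dJ=\epsilon BJ,\qquad B=dU_1+\sum_a\rho_a\frac{dt_a}{t_a}. \tag{3.7}
$$

Thus $B$ has only simple poles. Neither $B$ nor the rotation contains a logarithm of $t$.

If the $v_i$ and $Q_i$ are chosen within the subvariations of the sectors, then $M$ and $Y$ are block triangular. So is $S$, by uniqueness.

At $\epsilon=0$, the period matrix $M^{-1}Yt^R$ equals $W^{-1}$ times a unipotent matrix. This is the splitting used in [4], for the periods dual to the $v_i$.

The same choice respects the Griffiths relations. Consider a polarized pure subquotient of $V_1$ of weight $w$, such as the one of a Calabi-Yau threefold. Its intersection form is a morphism, so by (H3) it pairs degree $p$ only with degree $w-p$. If there is one period in each degree, a constant rescaling gives the antidiagonal intersection matrix required in [1].

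### 3.4 A criterion for a given pre-canonical basis

In practice, one may have a system in one variable that satisfies (3.2) without knowing that the $p_i$ are Hodge degrees. We claim that a filtered rotation, meromorphic in $t$, brings it to the form (3.7) **if and only if** the following two conditions hold.

1. Some filtered meromorphic $M$ gives the system a simple pole, with a residue $R$ that is nilpotent at $\epsilon=0$.
2. The linear equation
$$
gR=R^{\rm top}g,\qquad g^{\rm top}=1, \tag{3.8}
$$
has a filtered solution $g$ independent of $t$.

Whether the second condition holds does not depend on the choice of $M$.

For sufficiency, apply section 3.3 to $gMP$. For necessity, let $W$ be a rotation leading to (3.7). It satisfies the first condition with a homogeneous residue $R'$. Let $M$ be any other matrix satisfying that condition, and let $h_kt^k$ be the leading term of $h=WM^{-1}$. Then

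$$
k\,h_k=R'h_k-h_kR .
$$

At the lowest order in $\epsilon$, this makes $k$ an eigenvalue of a nilpotent map, so $k=0$. The same holds for $h^{-1}$, so $h_0$ is invertible. Taking top parts of $h_0R=R'h_0$ shows that $g=(h_0^{\rm top})^{-1}h_0$ solves (3.8).

The criterion can fail. Consider

$$
\partial_tP_1=0,\qquad \partial_tP_2=\Big(\frac1t+\frac{\epsilon}{t-1}\Big)P_1 .
$$

This obeys (3.2) whenever $p_1\ge p_2$, but $R\ne0$ and $R^{\rm top}=0$. Filtration compatibility alone is therefore not enough. Section 3.2 shows that no such obstruction arises for the basis of section 3.1.

The criterion also controls the coefficients of the expansions. For algebraic $z_0$, the canonical extension and its subbundles $F^p$ are defined over $\mathbb Q(z_0)$. A frame adapted to them gives a matrix $M$ over this field. Eq. (3.8) is linear and solvable over $\mathbb C$, so it is solvable over $\mathbb Q(z_0)$. Hence (3.7) can be reached with all series coefficients in $\mathbb Q(z_0)$, or in $\mathbb Q$ if $z_0=\infty$.

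### 3.5 The four-loop banana at $p^2=0$

As an example, we take the maximal cut $f$ of the four-loop equal-mass banana near two dimensions. With $x=1/z$ and $\theta=x\partial_x$, its differential operator in section 3.1 of [1] becomes

$$
225\,\theta(\theta-\epsilon)(\theta-1)(\theta-1-\epsilon)-x\,\theta(\theta-\epsilon)\big(259\theta^2+777\epsilon\theta+414\epsilon^2+26\big)+O(x^2).
$$

The point $x=0$ is not MUM. With degrees $(3,2,1,0)$, choose

$$
Q=(f,\theta f,h,\theta h),\qquad h=\frac1x\,\theta(\theta-\epsilon)f-\frac{13}{225}f .
$$

Both $\theta(\theta-\epsilon)f$ and $\theta(\theta-\epsilon)h$ are $O(x)$ combinations of the $Q_i$. The residue consists of two blocks $\left(\begin{smallmatrix}0&1\\0&\epsilon\end{smallmatrix}\right)$ and is already homogeneous. The first row of $Yx^R$ at $\epsilon=0$ gives the periods

$$
\begin{aligned}
\pi_0&=1+\tfrac{13}{225}x+O(x^2), & \pi_1&=\pi_0\log x-\tfrac{26}{225}x+O(x^2),\\
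\pi_2&=x+\tfrac{19}{60}x^2+O(x^3), & \pi_3&=\pi_2\log x-2x+O(x^2).
\end{aligned}
$$

To check the Griffiths relations, put $\Delta=x^{-1}\theta^2$ and $[f,g]=f\,\theta g-g\,\theta f$. At $\epsilon=0$, the operator divided by $x^2$ is $225\Delta^2-26\Delta$, plus self-adjoint terms whose boundary form vanishes at $x=0$. The intersection form of two solutions is thus the limit of

$$
225\big([f,\Delta g]+[\Delta f,g]\big)-26[f,g]=225\big([f,h_g]+[h_f,g]\big).
$$

On $\pi_0,\dots,\pi_3$ it is antidiagonal, with entries $225\,(1,-1,1,-1)$.

## 4 Results

The first four statements hold for every family of section 2.1. They include the ladder and all other QED self-energy families at any loop order.

* There is a basis with coefficients rational in $z$ and $\epsilon$ whose differential equation is block triangular and has the polynomial form (3.2) (section 3.1).
* On every chart, a rotation meromorphic in $t$ gives a canonical basis with simple poles and no logarithms. Its periods satisfy the Griffiths relations (sections 3.2 and 3.3).
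* The functions in the rotation obey the same differential equations on all charts. They are rational in periods and iterated integrals of periods (section 4.1).
* For the basis of sections 3.2 and 3.3, no non-zero constant combination of kernels is a total derivative within this function space (section 4.2).
* For the four-loop ladder, the boundary constants at $z=0$ are polynomials in $i\pi$ and alternating multiple zeta values at every weight (section 4.3).

### 4.1 The special functions

Expand $EWE^{-1}=\sum_{k=0}^n\epsilon^{-k}T_k$ and $EAE^{-1}=\sum_k\epsilon^{1-k}A_k$. Comparing powers of $\epsilon$ in (3.7) gives

$$
B=T_0A_0T_0^{-1},\qquad dT_k=BT_{k+1}-\sum_{j=0}^{k+1}T_jA_{k+1-j}, \tag{4.1}
$$

with $T_{n+1}=0$. This closed system has rational coefficients and makes no reference to the chart. The entries of the $T_k$ play the role of the periods and $G$-functions of [1]. Changing the expansion point changes only their integration constants.

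Fix a generic point $t_*$ of the chart. Let $\Psi=1+\epsilon\Psi_1+\dots$ be the solution of (3.7) with $\Psi(t_*)=1$. Its coefficients are the iterated integrals of $B$, and $d\Psi_1=B$. Then

$$
\Phi=W^{-1}E^{-1}\Psi E
$$

solves $d\Phi=A\Phi$ and is a power series in $\epsilon$. Its leading term is a period matrix. By variation of constants, its higher terms are iterated integrals of periods and rational functions.

The matrix $W$ solves the square linear system

$$
EW\Phi E^{-1}=1+O(\epsilon). \tag{4.2}
$$

This system is non-degenerate. If a filtered $X$ solves the homogeneous version, then $EXW^{-1}E^{-1}$ is both $O(\epsilon)$ and polynomial in $1/\epsilon$, so $X=0$. By Cramer's rule, $W$ is a rational function of the coefficients of $\Phi$ modulo $\epsilon^N$. The same is then true of $\Psi_1$.

### 4.2 Independence of the kernels

Let $\mathbb K$ be the field generated by $\mathbb C(z)$ and the entries of the $T_k$. We show that, for any constant linear functional $\lambda$,

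$$
\lambda(B)=df\ \text{ with }f\text{ algebraic over }\mathbb K\quad\Longrightarrow\quad\lambda(B)=0. \tag{4.3}
$$

This is the condition under which iterated integrals of a basis of kernels are linearly independent [21].

Use the frame $\epsilon^k(WP)_i$ of $V_N$, graded by $p_i-k$. It splits $F$ and agrees with Deligne's grading at $t=0$. In this frame $\nabla=d+\Theta$, where $\Theta$ has matrix $\epsilon E^{-1}BE$ and degree $-1$. Let $H$ be the identity component of the Zariski closure of the monodromy group. We first prove that $\Theta$ takes values in $\operatorname{Lie}H$.

By Chevalley's theorem, $H$ is the stabilizer of a line in a sum of tensor spaces of $V_N$. By (H4), it acts trivially on that line. It is therefore enough to show that $\Theta$ annihilates all $H$-invariant tensors.

Pass to a finite cover on which the closure of the monodromy group is $H$. The chart lifts to it, because unipotent monodromies lie in $H$. The invariant tensors form a constant subvariation by (H4). They therefore have a basis of flat sections $w$ that lie in some $F^p$ everywhere and are homogeneous of degree $p$ at $t=0$.

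Write $w=\sum_{q\ge p}w_q$. Flatness means $dw_q=-\Theta w_{q+1}$, so the highest component is constant. If its degree exceeds $p$, it vanishes at $t=0$ and hence identically. Thus $w=w_p$, and the equation for $q=p-1$ gives $\Theta w=0$.

Now suppose that $\lambda(B)=df$ and $\mathcal P(z,W,f)=0$, where the polynomial $\mathcal P$ is non-zero in $f$ at generic points. We have $f=\lambda(\Psi_1)+\text{const}$. By section 4.1, clearing denominators turns the relation into a polynomial identity in $z$ and $\Phi$ modulo $\epsilon^N$. Analytic continuation preserves it under $\Phi\to\Phi g$ for all monodromy matrices $g$, and hence for all $g\in H$.

Let $B_*$ be the value of $B$ on a tangent vector at $t_*$. We have just shown that $g=E^{-1}e^{s\epsilon B_*}E$ lies in $H$ for all $s\in\mathbb C$. This element replaces $\Psi$ by $\Psi e^{s\epsilon B_*}$. It leaves the solution $W$ of (4.2) unchanged and shifts $\Psi_1$ by $sB_*$. Hence

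$$
\mathcal P\big(z,W,f+s\lambda(B_*)\big)=0\qquad\text{for all }s,
$$

which forces $\lambda(B_*)=0$. The point was generic and the tangent vector arbitrary, so (4.3) follows.

### 4.3 Boundary constants of the four-loop ladder

Let $\mathcal Z$ be the $\mathbb Q$-algebra of alternating multiple zeta values. We show that each integral of the four-loop ladder has, for small negative $z$, an expansion

$$
I=\sum_{h=0}^4\sum_{j\ge j_0}c_{hj}(\epsilon)\,(-z)^{j+h\epsilon},\qquad c_{hj}\in\mathcal Z((\epsilon)). \tag{4.4}
$$

Number the vertices $1,\dots,8$ along the electron line, so that the photons are $13$, $25$, $47$ and $68$. The rungs of the ladder are $23$, $45$ and $67$. The inner vertices of its two rails are $(2,5,6)$ and $(3,4,7)$. Writing absent propagators as numerators, we may assume that all eleven are present.

The large-momentum expansion [22] is a sum over connected subgraphs containing the vertices $1$ and $8$. Each term is a massless propagator integral times the vacuum integral obtained by contracting the subgraph to a point $O$.

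We remove numerators by dimension shifts [15]. We also use that any Euclidean integral is a rational combination of convergent projective parametric integrals of the same graph, with raised powers and shifted dimension [23]. The massless factors have at most four loops, so their expansion coefficients lie in $\mathcal Z$ by Panzer's theorem [24]. It remains to treat the vacuum factors, which are of the QED type studied in [25].

Every path from $1$ to $8$ meets each rung. The vertices outside the subgraph therefore form segments of the rails, and the vacuum integral factorizes over these segments, up to one-loop tadpoles. By reflection symmetry, we need only consider single vertices and the segments $(3,4)$, $(4,7)$ and $(3,4,7)$. A single vertex gives the two-loop vacuum integral with masses $(m,m,0)$. This is a ratio of Gamma functions at arguments in $\mathbb Z+\mathbb Z\epsilon$, which yields only zeta values.

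In the segments containing vertex $3$, the lines $13$ and $23$ form a bubble $\Sigma_{a,b}(q)$ with photon power $a$ and electron power $b$. Here $q$ is the Euclidean momentum of line $34$, and $m=1$. Integration by parts gives

$$
(D-2a-b)\,\Sigma_{a,b}=b\,\Sigma_{a-1,b+1}-b\,(q^2+1)\,\Sigma_{a,b+1}.
$$

Repeating this contracts either line $13$ or line $34$. The segment $(3,4)$ then reduces to Gamma functions of the same kind. The segment $(3,4,7)$ reduces to the segment $(4,7)$ and to one six-line graph.

In this graph, a first vertex is joined to $O$ by two electrons $x_1,x_2$ and a photon $\beta$. A second vertex is joined to $O$ by two electrons $x_3,x_4$. A photon $\kappa$ connects the two vertices. We fix the projective scale by setting

$$
x_{1,2}=\frac{2\alpha}{1\pm u},\qquad x_{3,4}=\frac{2}{1\pm v},\qquad -1<u,v<1 .
$$

The Symanzik polynomials become

$$
\mathcal U=\frac{16\,\alpha\,\big[\beta(1+\alpha+\kappa)+\alpha(1+\kappa)\big]}{(1-u^2)(1-v^2)},\qquad
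\frac{\mathcal F}{\mathcal U}=\frac{4\,\big[\alpha(1-v^2)+1-u^2\big]}{(1-u^2)(1-v^2)},
$$

and the Jacobian is a monomial in $\alpha$, $1\pm u$ and $1\pm v$.

We apply Brown's polynomial reduction [26]. Apart from monomials, $1\pm u$ and $1\pm v$, the following polynomials remain.

| After integrating over | Remaining polynomials |
|---|---|
| $\beta$ | $1+\alpha+\kappa,\quad 1+\kappa,\quad \alpha(1-v^2)+1-u^2$ |
| $\kappa$ | $1+\alpha,\quad \alpha(1-v^2)+1-u^2$ |
| $\alpha$ | $u+v,\quad u-v$ |
| $u$ | none |

At each step, all polynomials are linear in the next variable. The last integration has singularities only at $v=0,\pm1$. As $v\to0$, the singular points in $u$ also tend to $0,\pm1$, so the intermediate constants are of the same type. Every order in $\epsilon$ therefore lies in $\mathcal Z[i\pi]$ and, being real, in $\mathcal Z$.

The segment $(4,7)$ is the same graph without the photon $\beta$. There $\mathcal U\propto1+\alpha+\kappa$, and the reduction starts from the first row of the table. This proves (4.4).

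Finally, take any canonical basis of the form (3.7) whose rotation has a Laurent expansion in $z$ with coefficients in $\mathbb Q(\epsilon)$. Its boundary vector $c$ is defined by $J=U(z,\epsilon)\,z^{\epsilon\rho}\,c(\epsilon)$. It is the coefficient of $z^0$ in $J$ after setting $\log z$ to zero. Each entry is thus a finite $\mathbb Q(\epsilon)$-linear combination of the $e^{\pm i\pi h\epsilon}c_{hj}$, and lies in $\mathcal Z[i\pi]((\epsilon))$. This proves the expectation of [1] that alternating multiple zeta values suffice at all weights.

## 5 Conclusions

We have shown that canonical bases with the properties found for the four-loop ladder exist for all dimensionally regulated integral families. The logarithms can be removed at every singular point, provided that the pre-canonical basis is adapted to the Hodge filtration, and such a basis always exists. For any other filtration-compatible basis, section 3.4 gives the exact obstruction. For the four-loop ladder, we have also determined the class of large-momentum boundary constants to all orders in $\epsilon$.

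The existence theorem does not supply explicit reduction tables, and we have not compared our basis with the particular one listed in [1]. The absence of higher poles and logarithms is a local property, with a separate choice of integration constants at each point. The non-polylogarithmic on-shell constants of [1] are not evaluated here. Finally, the argument of section 4.3 is specific to four loops, since the five-loop ladder produces a vacuum banana with six massive lines.
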